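\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\RR{\mathbb R}
\def\PP{\mathbb P}\def\Aff{\mathbb A}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\tN{\widetilde N}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Proj}{Proj}

\title{The gap between the two coniveau filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

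\begin{document}

\begin{abstract}
We determine which pairs of integers occur as the coniveau and the strong coniveau of an integral cohomology class of given degree on a smooth projective complex variety. In particular, in each degree $l\geq 3$ there is a class of coniveau $\lfloor (l-1)/2\rfloor$ and strong coniveau $0$, on a variety of dimension at most $2l$. We also show that the two filtrations differ with any nonzero finite coefficients, in all degrees where they can. This answers two questions of Benoist and Ottem.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety and let $A$ be an abelian group. A class in $H^l(X,A)$ belongs to $N^cH^l(X,A)$ if it is supported on a Zariski closed subset of codimension $\geq c$. It belongs to the subgroup $\tN^cH^l(X,A)$ if it is a sum of classes $f_*\beta$, where $f:Y\to X$ is proper, $Y$ is smooth and $\dim Y\leq\dim X-c$. The \emph{coniveau} (resp.\ the \emph{strong coniveau}) of a nonzero class is the largest $c$ for which it lies in $N^c$ (resp.\ in $\tN^c$).

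These two numbers agree when $X$ is proper and $A=\QQ$, by a theorem of Deligne \cite[Corollaire 8.2.8]{Deligne}. Benoist and Ottem \cite[Theorem 1.1]{BO} discovered that they need not agree when $A=\ZZ$: whenever $c\geq 1$ and $l\geq 2c+1$, one has $\tN^cH^l(X,\ZZ)\neq N^cH^l(X,\ZZ)$ for some smooth projective $X$. Yagita \cite{Yagita} gave more examples using classifying spaces, Scavia and Suzuki \cite{SS} extended the theorem to $\ell$-adic cohomology, Ottem and Rennemo \cite{OR} found Fano examples, and Kameko \cite{Kameko} treated $H^3(X,\ZZ/2)$. For positive results on rationally connected threefolds, see Voisin \cite{Voisin}.

To our knowledge, the two numbers have never been shown to differ by more than one on a smooth projective variety. Benoist and Ottem asked whether this can happen, singling out classes of degree $5$ and coniveau $2$ \cite[\S 7.4]{BO}. Our main result is that the difference can be as large as the degree allows.

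\begin{theorem}[Theorem \ref{main}]\label{thmA}
For every $l\geq 3$, there exist a smooth projective complex variety $X$ of dimension at most $2l$ and a torsion class in $H^l(X,\ZZ)$ which has coniveau $\lfloor (l-1)/2\rfloor$ and strong coniveau $0$.
\end{theorem}

A single class thus separates $\tN^cH^l$ from $N^cH^l$ for all $c$ in the range of \cite[Theorem~1.1]{BO}. Its coniveau cannot be increased, because $\tN^cH^l=N^cH^l$ when $l\leq 2c$. We deduce the complete list of possibilities.

\begin{theorem}[Theorem \ref{classification}]\label{thmB}
Let $l,c,s\geq 0$. There exists a nonzero integral class of degree $l$, coniveau $c$ and strong coniveau $s$ on a smooth projective complex variety if and only if
$$s\leq c<l/2\qquad\text{or}\qquad s=c=l/2.$$
When $s\geq 1$, the variety can be taken to be rational.
\end{theorem}

The bound on the dimension in Theorem \ref{thmA} is of interest already for the inclusion $\tN^1H^l\subset N^1H^l$. For $l\geq 5$, the varieties constructed in \cite{BO} have dimension $(l-1)(2^l-1)$, while any example must have dimension at least $l$. Our bound is therefore within a factor $2$ of the best possible. We do not determine the minimal dimension, and for $l\in\{3,4\}$ the examples of \cite[Theorem 1.2]{BO} are smaller than ours. We also make no claim about the canonical bundles of our varieties.

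The proof of Theorem \ref{thmA} has three ingredients. The first is a topological obstruction. Like those of \cite{BO}, it comes from the instability of Steenrod operations, and like that of \cite{Kameko}, it compares the value of one operation with the images of others. The second is a Stiefel bundle over a product of affine quadrics, which carries a class in a higher Chow group $\CH^{c+1}(-,1)$ to which the obstruction applies. The third is a general way of moving motivic classes with finite coefficients from open varieties to projective ones (Theorem \ref{approx}). It takes the place of the approximations of classifying spaces used in earlier work.

Our last result concerns finite coefficients. It answers the question raised in \cite[\S 7.6]{BO}, of which Kameko \cite{Kameko} settled the case $(A,c,l)=(\ZZ/2,1,3)$.

\begin{theorem}[Theorem \ref{finite}]\label{thmC}
Let $A$ be a nonzero finite abelian group, let $c\geq 1$ and let $l\geq 2c+1$. Then $\tN^cH^l(X,A)\neq N^cH^l(X,A)$ for some smooth projective complex variety $X$.
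\end{theorem}

Section \ref{prelim} recalls what we need about the two filtrations and about motivic cohomology. The obstruction is established in Section \ref{topo}, and open examples are built in Section \ref{open}. In Section \ref{proj} we pass to projective varieties and prove Theorems \ref{thmA} and~\ref{thmB}. Theorem \ref{thmC} is proved in Section \ref{fin}, and Section \ref{questions} lists what remains open.

\medskip
\noindent\textbf{Conventions.} Varieties are defined over $\CC$, and $H^*$ and $H_*$ refer to the analytic topology. Spaces are assumed to be homotopy equivalent to CW complexes. The letter $p$ denotes a prime number, and a bar denotes reduction modulo $p$.

\section{Coniveau and motivic cohomology}\label{prelim}

\subsection{The two filtrations}\label{twofil}

We use the following facts from \cite[\S 2]{BO}, where $X$ is smooth. Every class in $\tN^1H^l(X,A)$ can be written $f_*\beta$ with $\beta\in H^{l-2}(Y,A)$, where $f:Y\to X$ is proper and $Y$ is smooth, possibly disconnected, of dimension $\dim X-1$. One has $N^cH^l=0$ if $l<2c$, and $\tN^cH^l=N^cH^l$ if $l=2c$ or $\dim X\leq l-c$. Finally, torsion integral classes lie in $N^1$; this consequence of the Bloch--Kato conjecture is only needed in Section \ref{fin}.

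On smooth projective varieties, both filtrations are respected by correspondences (see \cite[Lemma 2.3]{SS}, whose proof applies to Betti cohomology). In particular, if $F$ stands for $N$ or $\tN$, if $f:Y\to X$ is a morphism and if $h$ is a divisor class, then
\begin{equation}\label{funct}
f^*F^c\subset F^c,\qquad f_*F^c\subset F^{c+\dim X-\dim Y},\qquad h\cdot F^c\subset F^{c+1}.
\end{equation}

\begin{lemma}\label{shift}
Let $X$ be smooth and projective, let $\alpha\in H^l(X,A)$ be nonzero and let $s\geq 1$. There exist a smooth projective variety $X'$ and a class $\alpha'\in H^{l+2s}(X',A)$ whose coniveau and strong coniveau both exceed those of $\alpha$ by exactly $s$. One can take either $X'=X\times\PP^s$ or $X'$ rational.
\end{lemma}

\begin{proof}
If $X'=X\times\PP^s$, let $\alpha'$ be the pushforward of $\alpha$ by the inclusion of a slice $X\times\{t\}$. Its pushforward to $X$ is $\alpha$, and we conclude by (\ref{funct}).

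Alternatively, embed $X$ in a projective space with codimension $e\geq s+1$, and let $X'$ be the blow-up along $X$. Let $i:E\to X'$ be the exceptional divisor, let $\pi:E\to X$ be the projection, and put $h=-i^*[E]$. Set $\alpha'=i_*(h^{s-1}\pi^*\alpha)$. Then $\pi_*(h^{e-1-s}\,i^*\alpha')=-\alpha$, and (\ref{funct}) applies again.
\end{proof}

\subsection{Motivic cohomology}

For a smooth quasi-projective variety $U$ and for $\Lambda=\ZZ$ or $\ZZ/n$, we write $H^{i,q}(U,\Lambda)=\CH^q(U,2q-i;\Lambda)$ for Bloch's higher Chow groups \cite{Bloch1}. They are contravariant in $U$, and they have localization sequences \cite{Bloch3} and Bockstein sequences. The cycle class maps $\cl:H^{i,q}(U,\ZZ)\to H^i(U,\ZZ)$ commute with pullbacks and with residues \cite[\S 4]{Bloch2}. The Chern character is an isomorphism
\begin{equation}\label{chern}
\ch:K_1(U)\otimes\QQ\xrightarrow{\ \sim\ }\bigoplus_q H^{2q-1,q}(U,\ZZ)\otimes\QQ
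\end{equation}
which commutes with pullbacks \cite{Bloch1,Levine}.

A cycle of codimension $q$ in $U\times\Delta^{2q-i}$ lies over a closed subset of codimension $\geq i-q$ in $U$. Consequently,
\begin{equation}\label{support}
\cl\big(H^{i,q}(U,\ZZ)\big)\subset N^{i-q}H^i(U,\ZZ).
\end{equation}

\section{A topological obstruction}\label{topo}

\subsection{Steenrod operations and pushforwards}

If $p$ is odd, let $P^i$ be the reduced powers and let $P=\sum_i P^i$. If $p=2$, put $P^i=\Sq^{2i}$, and let $P=\sum_i\Sq^i$ be the total Steenrod square. In both cases $P$ is multiplicative and $P^i$ has degree $2i(p-1)$. Moreover, $P^ib=b^p$ if $\deg b=2i$, and $P^ib=0$ if $\deg b<2i$.

\begin{lemma}\label{wu}
Let $f:Y\to X$ be a proper morphism of smooth varieties. There exist classes $\nu_i\in H^{2i(p-1)}(Y,\ZZ)$ with $\nu_0=1$ such that, for all $c\geq 0$ and all $b\in H^k(Y,\ZZ/p)$,
$$f_*(P^cb)=\sum_{i=0}^cP^if_*(\bar\nu_{c-i}\,b).$$
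\end{lemma}

\begin{proof}
The operation $P$ multiplies the Thom class of a complex vector bundle with Chern roots $t_a$ by $w=\prod_a(1+t_a^{p-1})$. This gives the relative Wu formula
$$P(f_*b)=f_*\big(w(N_f)\,Pb\big),$$
where $N_f=f^*T_X-T_Y$ (see \cite[Satz 3.2]{AH}, and the proof of \cite[Proposition 3.2]{BO} for noncompact manifolds). The operation $P$ is an automorphism of the completed mod $p$ cohomology ring of the classifying space $BU$. The universal class $P^{-1}(w^{-1})$ has constant term $1$, and its components have degrees divisible by $2(p-1)$. Lift these components to integral polynomials in the Chern classes, let $\nu_i$ be their values on $N_f$, and put $\nu=\sum_i\nu_i$. Then
$$P f_*(\bar\nu\,b)=f_*\big(w(N_f)\,P\bar\nu\,Pb\big)=f_*(Pb).$$
The lemma is a homogeneous component of this identity.
\end{proof}

\subsection{Witnesses}

We express the obstruction homologically, so that it can be carried along continuous maps. Let $P^i_*$ be the operation on mod $p$ homology which is transpose to $P^i$. It is defined by duality on finite complexes, and by a direct limit in general.

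\begin{definition}\label{defwitness}
Let $T$ be a space, let $\alpha\in H^l(T,\ZZ)$ and let $c\geq 1$. A \emph{$c$-witness} for $\alpha$ is a class $z\in H_{l+2c(p-1)}(T,\ZZ/p)$ such that:
\begin{enumerate}[(i)]
\item $\langle P^c\bar\alpha,z\rangle\neq 0$;
\item for $0\leq i<c$, the class $P^i_*z$ is killed by the map $H_*(T,\ZZ/p)\to H_*(T,\QQ/\ZZ)$ induced by $\ZZ/p\subset\QQ/\ZZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{transport}
Let $\phi:T'\to T$ be a continuous map and let $\alpha\in H^l(T,\ZZ)$.
\begin{enumerate}[(i)]
\item If $\phi^*\alpha$ has a $c$-witness, then so does $\alpha$.
\item The converse holds if $\phi$ induces isomorphisms on homology with coefficients in $\ZZ/p$ and in $\QQ/\ZZ$, in degrees $\leq l+2c(p-1)$.
\item If $T$ is a connected CW complex and $\alpha$ has a $c$-witness, then so does the restriction of $\alpha$ to some finite connected subcomplex.
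\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) follow from the naturality of the operations. Assertion (iii) holds because the homology of $T$, with any coefficients, is the direct limit of that of its finite connected subcomplexes.
\end{proof}

\begin{proposition}\label{obstruction}
Let $X$ be a smooth variety, and let $\alpha\in H^l(X,\ZZ)$ be a class with a $c$-witness, where $l\leq 2c+2$. Then $\alpha$ has strong coniveau $0$, and so does its image in $H^l(X,\ZZ/p^r)$ for all large $r$.
\end{proposition}

\begin{proof}
Let $z$ be a $c$-witness. If $r$ is large, the classes $P^i_*z$ with $i<c$ already die in $H_*(X,\ZZ/p^r)$. Hence
\begin{equation}\label{orth}
\langle P^i\bar\gamma,z\rangle=\langle\bar\gamma,P^i_*z\rangle=0\qquad\text{for all }\gamma\in H^*(X,\ZZ/p^r)\text{ and }0\leq i<c.
\end{equation}
Suppose that the image of $\alpha$ in $H^l(X,\ZZ/p^r)$ is equal to $f_*\beta$, with $f:Y\to X$ as in \S\ref{twofil} and $\beta\in H^{l-2}(Y,\ZZ/p^r)$. As $l-2\leq 2c$, we have $P^c\bar\beta=\bar\varepsilon$, where $\varepsilon$ is either $0$ or $\beta^p$. Lemma \ref{wu} gives
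$$P^c\bar\alpha=\overline{f_*\varepsilon}-\sum_{i=0}^{c-1}P^i\,\overline{f_*(\nu_{c-i}\,\beta)}.$$
By (\ref{orth}), the right-hand side pairs to zero with $z$, contrary to Definition \ref{defwitness}\,(i). This proves the second assertion, which implies the first.
\end{proof}

For example, take $p=c=2$ and $l=5$. The proof shows that a class $\alpha\in\tN^1H^5(X,\ZZ)$ satisfies $\Sq^4\bar\alpha=\Sq^2\bar\gamma+\bar\gamma'$ for some integral classes $\gamma$ and $\gamma'$ of degrees $7$ and $9$.

\section{Open examples}\label{open}

Throughout this section, we fix a prime $p$ and an integer $c\geq 1$.

\subsection{A Stiefel bundle}

On a large complex Stiefel manifold whose first positive degree cohomology class has degree $2c+1$, this class is not killed by $P^c$. It has no witness, since the homology is torsion-free. To create one, we let the Stiefel manifold vary over a base, chosen so that the relevant homology classes become torsion in the total space.

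\begin{lemma}\label{base}
There exist a simply connected smooth affine variety $B$ and an algebraic vector bundle $E$ on $B$, of rank $e>pc+1$, such that:
\begin{enumerate}[(i)]
\item $c_{c+1}(E)=0$ in $\CH^{c+1}(B)$;
\item for each $j$ with $c<j\leq pc$, the pullback of $E$ by some continuous map $S^{2j+2}\to B$ is nontrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the smooth affine quadric
$$B_m=\{x_1y_1+\dots+x_my_m=t(1-t)\}\subset\Aff^{2m+1}.$$
It retracts by deformation onto the sphere $S^{2m}$ on which $t$ is real and $y_a$ is the complex conjugate of $x_a$ for all $a$. The smooth subvariety $L_m=\{x_1=\dots=x_m=t=0\}$ has codimension $m$ in $B_m$ and meets this sphere transversally in one point. As $B_m$ is smooth and affine, the class $[\cO_{L_m}]\in K_0(B_m)$ is the difference of a vector bundle $E_m$ and a trivial bundle. In the Chow ring, $c_i(E_m)=0$ for $0<i<m$ and $c_m(E_m)=\pm(m-1)!\,[L_m]$ by \cite[Example 15.3.1]{Fulton}. In particular, $E_m$ is nontrivial on $S^{2m}$.

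Let $B=\prod_{m=c+2}^{pc+1}B_m$, and let $E$ be the sum of the pullbacks of the $E_m$ and of a trivial bundle of large rank. Then (i) follows from the Whitney formula, and (ii) is obtained from the sphere in $B_{j+1}$.
\end{proof}

\begin{proposition}\label{stiefel}
There exist a simply connected smooth quasi-projective variety $U$ and a class $\xi\in H^{2c+1,c+1}(U,\ZZ)$ such that $\cl(\xi)$ has a $c$-witness.
\end{proposition}

\begin{proof}
Take $B$ and $E$ as in Lemma \ref{base}, and let $M$ be the total space of $E^{\oplus(e-c)}$. Let $\Sigma\subset M$ be the locus of linearly dependent tuples, and put $U=M-\Sigma$. Then $U\to B$ is a fibre bundle whose fibre $W$ is homotopy equivalent to the Stiefel manifold $\mathrm U(e)/\mathrm U(c)$. As $W$ and $B$ are simply connected, so is $U$.

The subvariety $\Sigma$ has codimension $c+1$, and its class in $\CH^{c+1}(M)$ is the pullback of $c_{c+1}(E)$ by \cite[Example 14.4.1]{Fulton}. This class is therefore zero, and the localization sequence
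$$\CH^{c+1}(U,1)\to\CH^0(\Sigma)\to\CH^{c+1}(M)$$
provides a class $\xi\in H^{2c+1,c+1}(U,\ZZ)$ with residue $[\Sigma]$. The class $\alpha=\cl(\xi)$ takes the value $\pm1$ on a small sphere in $W$ linking the smooth locus of $\Sigma$. Hence $\alpha|_W$ generates $H^{2c+1}(W,\ZZ)\simeq\ZZ$.

Let $R\to B$ be the frame bundle of $E$, and let $R\to U$ forget the last $c$ vectors of a frame. Let $S\PP^{e-1}$ be the suspension of $\PP^{e-1}(\CC)$, and consider the composition
$$\rho:S\PP^{e-1}\to\GL_e(\CC)\to R\to U,$$
where the first arrow is the standard map defined by complex reflections, and the second is the inclusion of a fibre. Write $\sigma$ for the suspension isomorphisms and $h$ for the hyperplane class. By \cite[Chapter IV]{SE}, a generator of $H^{2c+1}(W,\ZZ)$ pulls back to a generator of $H^{2c+1}(S\PP^{e-1},\ZZ)$. Thus $\rho^*\alpha=\pm\sigma h^c$.

Put $z_j=\rho_*\sigma[\PP^j]\in H_{2j+1}(U,\ZZ)$. We claim that $z_j$ is torsion for $c<j\leq pc$. A suspension has the rational homotopy type of a wedge of spheres, so a nonzero multiple of $\sigma[\PP^j]$ is spherical. It therefore suffices to show that $\pi_{2j+1}(\GL_e(\CC))$ has finite image in $\pi_{2j+1}(R)$. The former group is $\ZZ$ by Bott periodicity, since $j<e$. The boundary map $\pi_{2j+2}(B)\to\pi_{2j+1}(\GL_e(\CC))$ sends a sphere to the clutching function of the pullback of $E$, so it is nonzero by Lemma \ref{base}\,(ii). This proves the claim.

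We now check that $z=\bar z_{pc}$ is a $c$-witness for $\alpha$. Since $P^c\bar h^c=\bar h^{pc}$, we have $\langle P^c\bar\alpha,z\rangle=\pm1$. If $0\leq i<c$, then $P^i_*z$ is a multiple of $\bar z_j$, where $j=pc-i(p-1)$ satisfies $c<j\leq pc$. The composition $\ZZ\to\ZZ/p\to\QQ/\ZZ$ factors through $\QQ$ and $z_j$ is torsion, so $\bar z_j$ dies in $H_*(U,\QQ/\ZZ)$.
\end{proof}

\subsection{Torsion classes}

The class just constructed has coniveau $c$ and strong coniveau $0$, but it has infinite order. To move it to a projective variety, we first make it torsion in motivic cohomology. The last step of the argument turns a relation between matrices into a smooth variety. It is in the spirit of the observation of Bhatt and Lurie that connective $K$-theory is left Kan extended from smooth algebras (see \cite[Appendix A]{EHKSY}).

\begin{proposition}\label{torsion}
There exist a connected smooth quasi-projective variety $U'$ and a torsion class $\xi'\in H^{2c+1,c+1}(U',\ZZ)$ such that $\cl(\xi')$ has a $c$-witness.
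\end{proposition}

\begin{proof}
Let $U$ and $\xi$ be as in Proposition \ref{stiefel}. Replacing $U$ with an affine space bundle over it \cite[Lemme 1.5]{Jouanolou}, we may assume that $U$ is affine.

\emph{Step 1: killing rational cohomology.} Let $K=\prod_{i\geq 2}K(H_i(U,\QQ),i)$, a finite product of Eilenberg--MacLane spaces. Let $F$ be a CW model of the homotopy fibre of the tautological map $U\to K$. The map $F\to U$ is zero on rational cohomology in positive degrees. Its homotopy fibre $\Omega K$ is a product of spaces $K(\QQ,j)$ with $j\geq 1$, so the reduced integral homology groups of $\Omega K$ are $\QQ$-vector spaces. By the Serre spectral sequence, $F\to U$ is an isomorphism on homology with coefficients in $\ZZ/p$ and in $\QQ/\ZZ$.

Lemma \ref{transport} now gives a finite connected complex $T$ and a continuous map $\phi:T\to U$, zero on rational cohomology in positive degrees, such that $\phi^*\cl(\xi)$ has a $c$-witness.

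\emph{Step 2: representing $\xi$ by a matrix.} By (\ref{chern}), there exist $b\geq 3$ and a morphism $g:U\to\GL_b$ whose class $[g]\in K_1(U)$ satisfies $\ch_{c+1}[g]=m\,\xi$ in $H^{2c+1,c+1}(U,\ZZ)\otimes\QQ$, for some integer $m\neq 0$. The unit $\det g$ is constant because $U$ is simply connected. Multiplying $g$ by a constant matrix does not change $\ch_{c+1}[g]$, since $H^{2c+1,c+1}$ of a point vanishes. We may thus assume that $g$ takes values in $\SL_b$.

The map $g\circ\phi$ is zero on rational cohomology in positive degrees, so its class in the topological $K$-group $K^{-1}(T)=[T,\GL_\infty(\CC)]$ is torsion. After replacing $g$ with a power and increasing $b$, we may assume that $g\circ\phi$ is null-homotopic in $\GL_b(\CC)$, hence also in its retract $\SL_b(\CC)$.

\emph{Step 3: making the null-homotopy algebraic.} Let $C(T)$ be the Banach algebra of continuous complex functions on $T$. The identity component of $\SL_b(C(T))$ is generated by elementary matrices \cite[\S 7]{MilnorK}. Hence $g\circ\phi=w\circ\lambda$, where $\lambda:T\to\CC^k$ is continuous and $w:\Aff^k\to\SL_b$ is a product of elementary matrices
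$$w(t_1,\dots,t_k)=e_{i_1j_1}(t_1)\cdots e_{i_kj_k}(t_k).$$

We can arrange that $w$ is smooth along $\lambda(T)$. Indeed, some product $w_0$ of the same form is dominant, hence smooth at some point $\lambda_0$. Appending further factors, we may assume that $w_0(\lambda_0)=1$. It then suffices to replace $w$ with $(t,t')\mapsto w(t)w_0(t')$ and $\lambda$ with $(\lambda,\lambda_0)$.

Let $O\subset\Aff^k$ be the open set on which $w$ is smooth. The fibre product $U\times_{\SL_b}O$ is smooth and quasi-projective, and $(\phi,\lambda)$ is a lift of $\phi$ to it. Let $U'$ be the connected component containing the image of $T$, and let $\xi'$ be the pullback of $\xi$ to $U'$. By Lemma \ref{transport}\,(i), the class $\cl(\xi')$ has a $c$-witness. The pullback of $g$ to $U'$ is a product of elementary matrices with regular entries, so its class in $K_1(U')$ is zero. Applying $\ch_{c+1}$ shows that $\xi'$ is torsion.
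\end{proof}

\section{Projective approximations of open varieties}\label{proj}

\subsection{Extending classes with finite coefficients}

\begin{theorem}\label{approx}
Let $U$ be a connected smooth quasi-projective variety, let $n,d\geq 1$, and let $\eta\in H^{i,q}(U,\ZZ/n)$. There exist a smooth quasi-projective variety $V$, a morphism $j:U\to V$ and a smooth projective subvariety $X\subset V$ of dimension $d$ such that:
\begin{enumerate}[(i)]
\item $\eta=j^*\eta_V$ for some $\eta_V\in H^{i,q}(V,\ZZ/n)$;
\item the pair $(V,X)$ is $d$-connected.
\end{enumerate}
\end{theorem}

The proof combines two known ideas. As in Abhyankar's lemma, residues of classes modulo $n$ disappear on the stack of $n$-th roots of a boundary divisor \cite{Cadman}. As in the Godeaux--Serre construction and its extension to stacks by Kresch and Vistoli \cite{KV}, the points with nontrivial stabilizers can then be avoided by slicing a projective bundle. We give the argument in the language of schemes.

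Fix $d$. A \emph{model of length $k$} consists of an integral projective variety $Y$ of dimension $>d$, a smooth open subset $V\subset Y$ whose complement has codimension $>d$, and effective Cartier divisors $D_1,\dots,D_k$ on $Y$ whose restrictions to $V$ are smooth and have a simple normal crossings sum. The \emph{interior} of the model is $V^\circ=V-\bigcup_aD_a$.

\begin{lemma}\label{root}
Consider a model of length $k\geq 1$ with interior $V^\circ$, and a class $\eta\in H^{i,q}(V^\circ,\ZZ/n)$. There exist a model of length $k-1$ with interior $V'^\circ$ and a morphism $j:V^\circ\to V'^\circ$ such that $\eta$ lies in the image of $j^*$.
\end{lemma}

\begin{proof}
Write $D=D_k$. Take two sets of variables $x=(x_0,\dots,x_d)$ and $y=(y_0,\dots,y_d)$ of degree $1$, and consider the graded subalgebra
$$\cR=\bigoplus_{I,J}\cO_Y\big(-\lceil |I|/n\rceil D\big)\,x^Iy^J\subset\cO_Y[x,y].$$
It is generated in degrees $\leq n$, and its graded pieces are locally free of finite rank. Thus $Y'=\Proj\cR$ is an integral projective variety, and $\pi:Y'\to Y$ is flat. Over $Y-D$, it is the trivial bundle with fibre $\PP^{2d+1}$.

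Cover $V$ by affine open sets $W$ on which $D$ has an equation $s$. The variety $\widetilde W=\{t^n=s\}\subset W\times\Aff^1$ is smooth. The divisor $\{t=0\}$ and the preimages of $D_1,\dots,D_{k-1}$ in $\widetilde W$ are smooth, and their sum has simple normal crossings. Let $\mu_n$ act by scaling $t$. Then $\cR(W)$ is the ring of invariants of $\cO(\widetilde W)[tx,y]$. Setting $x'=tx$, we obtain
$$\pi^{-1}(W)=(\widetilde W\times\PP^{2d+1})/\mu_n,\qquad \zeta\cdot(t,[x':y])=(\zeta t,[\zeta x':y]).$$
This action is free outside the subsets $\{t=0,\,x'=0\}$ and $\{t=0,\,y=0\}$, which have codimension $d+2$.

Let $V'\subset Y'$ be the union, over all $W$, of the images of the free loci. It is open and contains $\pi^{-1}(V-D)$. Its complement has codimension $>d$, by the above and by the flatness of $\pi$. The quotient maps are \'etale on the free loci. It follows that $(Y',V',\pi^*D_1,\dots,\pi^*D_{k-1})$ is a model, and that $(\pi^*D)|_{V'}=nE$ for a divisor $E\subset V'$ which is smooth over $D\cap V$.

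Put $O=V-\bigcup_{a<k}D_a$, and restrict $D$ and $E$ to $O$ and $V'^\circ$ respectively. We have a flat morphism $\pi:V'^\circ\to O$, with $O-D=V^\circ$ and $V'^\circ-E=V^\circ\times\PP^{2d+1}$. On cycles supported on $D\times\Delta^\bullet$, the flat pullback by $\pi$ is $n$ times the flat pullback by $\pi|_E:E\to D$. Hence, in the localization sequence
$$H^{i,q}(V'^\circ,\ZZ/n)\to H^{i,q}(V'^\circ-E,\ZZ/n)\xrightarrow{\ \partial\ }H^{i-1,q-1}(E,\ZZ/n),$$
we have $\partial(\pi^*\eta)=n\,(\pi|_E)^*\partial\eta=0$. So $\pi^*\eta$ extends to $V'^\circ$, and we take $j$ to be the inclusion of a slice $V^\circ\times\{\mathrm{pt}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Replacing $U$ with its product with a projective space, we may assume that $\dim U>d$. By resolution of singularities, $U$ is then the interior of a model. Repeated use of Lemma \ref{root} gives a model $V\subset Y$ of length $0$ and a morphism $j:U\to V$ satisfying (i).

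Embed $Y$ in a projective space, and let $X$ be a general linear section of $Y$ of dimension $d$. It misses $Y-V$, and it is smooth by Bertini's theorem. Property (ii) is the Lefschetz theorem for general linear sections of the smooth quasi-projective variety $V$ \cite[Part II, \S 1.2]{GM}.
\end{proof}

\subsection{Classes with maximal gap}

Theorem \ref{thmA} is the case $p=2$ of the next statement.

\begin{theorem}\label{main}
Let $p$ be a prime, let $l\geq 3$ and put $c=\lfloor(l-1)/2\rfloor$. There exist a smooth projective variety $X$ of dimension at most $pl$ and a $p$-primary torsion class $\alpha\in H^l(X,\ZZ)$ which has coniveau $c$ and strong coniveau $0$. For all large $r$, the image of $\alpha$ in $H^l(X,\ZZ/p^r)$ also has coniveau $c$ and strong coniveau $0$.
\end{theorem}

\begin{proof}
It suffices to construct $X$ and a torsion class $\alpha\in N^cH^l(X,\ZZ)$ with a $c$-witness. Indeed, multiplying $\alpha$ by an integer prime to $p$ makes it $p$-primary and preserves the witness. Proposition \ref{obstruction} then gives the assertions on strong coniveau. The coniveau cannot exceed $c$, because $l\leq 2c+2$ implies $N^{c+1}H^l=\tN^{c+1}H^l$.

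Suppose first that $l=2c+1$. Take $U'$ and $\xi'$ as in Proposition \ref{torsion}, and choose $n\geq 1$ with $n\xi'=0$. Then $\xi'=\delta\eta$ for some $\eta\in H^{2c,c+1}(U',\ZZ/n)$, where $\delta$ is the integral Bockstein. Apply Theorem \ref{approx} to $\eta$ with $d=2pc+2\leq pl$. The class $\xi_V=\delta\eta_V\in H^{2c+1,c+1}(V,\ZZ)$ is torsion, and $j^*\xi_V=\xi'$. By Lemma \ref{transport}\,(i), $\cl(\xi_V)$ has a $c$-witness.

The inclusion $X\subset V$ induces isomorphisms on homology, with any coefficients, in degrees $\leq d-1=l+2c(p-1)$. By Lemma \ref{transport}\,(ii), the torsion class $\alpha=\cl(\xi_V|_X)$ has a $c$-witness $z$. It lies in $N^cH^l(X,\ZZ)$ by (\ref{support}).

Suppose now that $l=2c+2$, and keep $X$, $\alpha$ and $z$ as above. Let $C$ be an elliptic curve, and choose $u\in H^1(C,\ZZ)$ and $\gamma\in H_1(C,\ZZ)$ with $\langle u,\gamma\rangle=1$. The variety $X\times C$ has dimension $2pc+3\leq pl$, and $\alpha\times u$ is a torsion class in $N^cH^l(X\times C,\ZZ)$. Steenrod operations of positive degree vanish on $H^*(C,\ZZ/p)$, so the Cartan formula shows that $z\times\bar\gamma$ is a $c$-witness for $\alpha\times u$.
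\end{proof}

\begin{theorem}\label{classification}
Let $l,c,s\geq 0$. There exist a smooth projective variety $X$ and a nonzero class in $H^l(X,\ZZ)$ of coniveau $c$ and strong coniveau $s$ if and only if $s\leq c<l/2$ or $s=c=l/2$. When $s\geq 1$, one can take $X$ rational.
\end{theorem}

\begin{proof}
The conditions are necessary by \S\ref{twofil}. For the converse, Lemma \ref{shift} reduces us to the case $s=0$.

Let $C$ and $u$ be as in the previous proof. For $k\geq 0$, the class $u^{\times k}\in H^k(C^k,\ZZ)$ has a nonzero Hodge component of type $(k,0)$, hence has coniveau $0$. This settles the case $c=0$.

Suppose that $c\geq 1$, so that $l\geq 2c+1$. Applying Lemma \ref{shift} to $u^{\times(l-2c)}$ gives a class $\alpha_1\in H^l(X_1,\ZZ)$ of coniveau exactly $c$. Theorem \ref{main} gives a class $\alpha_2\in N^cH^l(X_2,\ZZ)$ of strong coniveau $0$. The class $\alpha_1\times 1+1\times\alpha_2$ on $X_1\times X_2$ lies in $N^c$, and restricts to $\alpha_1$ and $\alpha_2$ on the two kinds of slices. By (\ref{funct}), it has coniveau $c$ and strong coniveau $0$.
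\end{proof}

\begin{corollary}\label{dimension}
Let $c\geq 1$ and $l\geq 2c+1$. The least dimension $n$ of a smooth projective variety $X$ with $\tN^cH^l(X,\ZZ)\neq N^cH^l(X,\ZZ)$ satisfies
$$l-c+1\leq n\leq 2l-3c+3.$$
\end{corollary}

\begin{proof}
The lower bound was recalled in \S\ref{twofil}. For the upper bound, apply Theorem \ref{main} with $p=2$ in degree $l-2c+2$, and take the product with $\PP^{c-1}$ as in Lemma \ref{shift}.
\end{proof}

\section{Finite coefficients}\label{fin}

Theorem \ref{main} covers the coefficients $\ZZ/p^r$ when $r$ is large in terms of $p$ and $l$. To treat all finite coefficients, we extend the obstruction of Kameko \cite[Proposition~3.3]{Kameko} to all primes and all degrees. His example relies on the cohomology ring of $B\!\PGL_4$; we only need that of $K(\ZZ,3)$.

\subsection{Milnor operations}

The Milnor operations $Q_i$, for $i\geq 0$, are anticommuting derivations of degree $2p^i-1$ and square zero, and $Q_0$ is the Bockstein \cite{MilnorS}. Having odd degree, they kill Thom classes of complex vector bundles, so they commute with pushforwards by proper morphisms of smooth varieties. For $I=\{i_1<\dots<i_k\}$, we write $Q_I=Q_{i_1}\cdots Q_{i_k}$ and $I+1=\{i_1+1,\dots,i_k+1\}$.

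The ring $H^*(B(\ZZ/p)^m,\ZZ/p)$ is a free module over $\ZZ/p[y_1,\dots,y_m]$, with basis the squarefree monomials in classes $x_1,\dots,x_m$ of degree $1$. One has $Q_ix_a=y_a^{p^i}$ and $Q_iy_a=0$. If $|I|=k$, it follows that $Q_I$ kills every monomial involving fewer than $k$ of the $x_a$, and that
\begin{equation}\label{moore}
Q_I(x_1\cdots x_k)=\pm\det\big(y_a^{p^i}\big)_{1\leq a\leq k,\ i\in I}\neq 0,
\end{equation}
with a sign depending only on $k$.

\begin{lemma}\label{milnor}
Let $X$ be a smooth variety, let $k\geq 1$ and let $\alpha\in\tN^1H^{k+2}(X,\ZZ/p^r)$.
\begin{enumerate}[(i)]
\item If $|I|=k$, then $Q_{I+1}\bar\alpha$ lies in the image of $Q_I$.
\item If $r\geq 2$, then $Q_1\cdots Q_k\bar\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that every mod $p$ class $b$ of degree $k$ satisfies
\begin{equation}\label{power}
Q_{I+1}b=(Q_Ib)^p.
\end{equation}
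The right-hand side is $P^eQ_Ib$ with $e=\sum_{i\in I}p^i$, so both sides are given by elements of the Steenrod algebra. An element of this algebra which kills $H^k(B(\ZZ/p)^m,\ZZ/p)$ for all $m$ is a combination of Milnor basis elements of excess $>k$, and hence kills all classes of degree $k$ \cite{Kraines}. It is thus enough to test (\ref{power}) on monomials of degree $k$ in the $x_a$ and $y_a$. Both sides vanish unless the monomial is a product of $k$ distinct $x_a$, in which case (\ref{power}) follows from (\ref{moore}).

Now write $\alpha=f_*\beta$ with $\beta$ of degree $k$, and put $b=\bar\beta$. As $Q_iQ_Ib=0$ for $i\in I$,
$$Q_{I+1}\bar\alpha=f_*\big((Q_Ib)^p\big)=Q_If_*\big(b\,(Q_Ib)^{p-1}\big),$$
which proves (i). If $r\geq 2$, then $Q_0b=0$, and (ii) follows from the first equality with $I=\{0,\dots,k-1\}$.
\end{proof}

\begin{lemma}\label{brauer}
For some $n$, there exist a torsion class $\sigma\in H^3(B\!\PGL_n,\ZZ)$ and a class $z\in H_{2p^2+2}(B\!\PGL_n,\ZZ/p)$ such that $\langle Q_2\bar\sigma,z\rangle\neq 0$, and such that $z$ is orthogonal to the image of $Q_i$ for $i=1$ and for all $i\geq 3$.
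\end{lemma}

\begin{proof}
The condition for $i\geq 3$ is automatic, since then $2p^i-1>2p^2+2$.

Let $\iota$ be the fundamental class of $K=K(\ZZ,3)$. The class $Q_2\bar\iota$ is nonzero, because $Q_2Q_0(x_1x_2)\neq 0$. We claim that it is not of the form $Q_1a$. Such a class $a$ would have degree $2p^2-2p+3$. We use the computation of $H^*(K,\ZZ/p)$ by Cartan and Serre. If $p=2$, this ring is polynomial on generators of degrees $3,5,9,\dots$, so it vanishes in degree $7$. If $p$ is odd, it is free graded-commutative on generators of degrees $3$, $2p^i+1$ and $2p^i+2$, for $i\geq 1$. Then $a$ is decomposable, and so is $Q_1a$. But a decomposable primitive element is a $p$-th power, whereas the degree of the nonzero primitive element $Q_2\bar\iota$ is prime to $p$. This proves the claim.

Hence some class in $H_{2p^2+2}(K,\ZZ/p)$ is orthogonal to the image of $Q_1$ but not to $Q_2\bar\iota$. The Bockstein map $K(\QQ/\ZZ,2)\to K$ is an isomorphism on mod $p$ homology, so this class comes from a finite connected subcomplex $T\subset K(\QQ/\ZZ,2)$. By a direct limit argument, we may assume that its lift to $T$ is still killed by the transpose of $Q_1$. The pullback of $\iota$ to $T$ is torsion. By a theorem of Serre \cite[Th\'eor\`eme 1.6]{Grothendieck}, it is the pullback of a generator $\sigma$ of $H^3(B\!\PGL_n,\ZZ)\simeq\ZZ/n$ by some map $T\to B\!\PGL_n$. Pushing the homology class forward by this map gives $z$.
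\end{proof}

\subsection{The examples}

\begin{theorem}\label{finite}
Let $A$ be a nonzero finite abelian group, let $c\geq 1$ and let $l\geq 2c+1$. Then $\tN^cH^l(X,A)\neq N^cH^l(X,A)$ for some smooth projective variety $X$.
\end{theorem}

\begin{proof}
Both filtrations are additive in $A$, so we may assume that $A=\ZZ/p^r$. By Lemma \ref{shift}, we may also assume that $c=1$. Put $k=l-2\geq 1$.

If $G$ is finite or reductive, there are smooth projective varieties $X$ with arbitrarily highly connected maps $X\to BG\times\PP^\infty(\CC)$ (see \cite[Theorem 1.3]{Ekedahl} and \cite[\S 4]{BO}). On $X$, the product of a torsion integral class with any class lies in $N^1$, by \S\ref{twofil}. It therefore suffices to find $G$ and such a product in $H^l(BG,\ZZ/p^r)$ which violates a conclusion of Lemma \ref{milnor}.

If $r\geq 2$, the classes used in \cite[\S 4.1]{BO} already work. Take $G=(\ZZ/p)^{k+1}$, and let $\alpha$ be the reduction modulo $p^r$ of the integral Bockstein of $x_1\cdots x_{k+1}$. Then $Q_1\cdots Q_k\bar\alpha\neq 0$ by (\ref{moore}), contrary to Lemma \ref{milnor}\,(ii).

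If $r=1$, let $n$, $\sigma$ and $z$ be as in Lemma \ref{brauer}, and take
$$G=\PGL_n\times(\ZZ/p)^{k-1},\qquad\alpha=\bar\sigma\times x_1\cdots x_{k-1},\qquad I=\{1\}\cup J,$$
where $J=\{3,4,\dots,k+1\}$ has $k-1$ elements. By (\ref{moore}), there is a mod $p$ homology class $w$ of $B(\ZZ/p)^{k-1}$ which pairs nontrivially with $Q_{J+1}(x_1\cdots x_{k-1})$.

Let $a\times b$ be any cross product in $H^*(BG,\ZZ/p)$, and expand $Q_I(a\times b)$ by the Leibniz rule. The terms in which some operation acts on $a$ are orthogonal to $z\times w$, by Lemma \ref{brauer}. The remaining term $\pm a\times Q_Ib$ is zero, as there are only $k-1$ classes $x_a$. Thus $z\times w$ is orthogonal to the image of $Q_I$. On the other hand, the same expansion gives
$$\langle Q_{I+1}\alpha,z\times w\rangle=\pm\langle Q_2\bar\sigma,z\rangle\,\langle Q_{J+1}(x_1\cdots x_{k-1}),w\rangle\neq 0.$$
So $Q_{I+1}\alpha$ is not in the image of $Q_I$, contrary to Lemma \ref{milnor}\,(i).
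\end{proof}

\section{Further questions}\label{questions}

\subsection{The minimal dimension}
Can the bound $2l$ in Theorem \ref{thmA} be lowered to $l$? We do not know a single pair $(c,l)$ for which the lower bound of Corollary \ref{dimension} is attained. For $l=3$, this is the question on threefolds of \cite[\S 7.1]{BO}, which topological obstructions cannot settle \cite[\S 5.2]{BO}.

\subsection{Small coefficients}
Does the last assertion of Theorem \ref{main} hold with $r=1$? Our proof gives no explicit value of $r$, and Theorem \ref{finite} only guarantees a gap of one.

\subsection{Rationally connected varieties}
The variety in Theorem \ref{thmA} cannot be stably rational \cite[Corollary 2.5]{BO}. Can it be rationally connected for every $l$, as it can for $l=3$ by \cite{OR}?

\end{document}
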